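\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FP}{\mathbb{FP}^2}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A direct classification of spherical 2-Dupin submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53B25; Secondary 53A31, 53C40}
\keywords{2-Dupin submanifolds, standard embeddings of $\FP$, M\"obius geometry}

\begin{abstract}
We give a short proof of the theorem of Di Scala and de Freitas that the four Veronese projective planes are, up to conformal transformations and passage to open subsets, the only 2-Dupin submanifolds of codimension at least two in spheres. The proof uses the Gauss, Codazzi and Ricci equations and Hurwitz's theorem on normed algebras. It needs no classification of Dupin, isoparametric or parallel submanifolds.
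\end{abstract}

\maketitle

\section{Introduction}

Let $f:M^n\to\Sp^{n+p}$ be an isometric immersion of a connected manifold into the unit sphere, with normal bundle $N_fM$ and shape operators $A_\xi$. Following \cite{DF}, call $f$ \emph{2-umbilical} if, for every unit normal vector $\xi$, the operator $A_\xi$ has exactly two distinct eigenvalues $\kappa_-(\xi)<\kappa_+(\xi)$. Write $E_\pm(\xi)$ for the eigenspaces. A 2-umbilical immersion is \emph{2-Dupin} if, for each choice of sign,
\begin{equation}\label{dupin}
\frac{d}{dt}\Big|_{t=0}\kappa_\pm(\xi(t))=0
\end{equation}
whenever $\xi(t)$ is a parallel unit normal field along a curve with initial velocity in $E_\pm(\xi(0))$. It is \emph{2-CPC} if \eqref{dupin} holds for all initial velocities, and \emph{2-unipotent} if $\kappa_+$ and $\kappa_-$ are constant.

The basic examples with $p\geq2$ are the standard embeddings $\psi_\F:\FP\to\Sp^{3m+1}$, where $\F=\R,\mathbb{C},\mathbb{H},\mathbb{O}$ and $m=\dim_\R\F$. They are the focal submanifolds of Cartan's isoparametric hypersurfaces with three principal curvatures \cite{Ca}. Di Scala \cite{DS} characterized them by 2-unipotency. Our aim is to give a direct proof of the following conformal characterization, which is the main result (Theorem 3) of \cite{DF}.

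\begin{theorem}[Di Scala--de Freitas \cite{DF}]\label{main}
Suppose that $M^n$ is connected and $f:M^n\to\Sp^{n+p}$ is 2-Dupin, with $p\geq2$. Then $n=2m$ and $p=m+1$, where $m\in\{1,2,4,8\}$ is the dimension of $\F\in\{\R,\mathbb{C},\mathbb{H},\mathbb{O}\}$, and some conformal transformation $\phi$ of $\Sp^{3m+1}$ maps $f(M)$ onto an open subset of $\psi_\F(\FP)$.

Conversely, $\phi\circ\psi_\F$, with its induced metric, is 2-Dupin for every conformal transformation $\phi$ of $\Sp^{3m+1}$.
\end{theorem}

The proof in \cite{DF}, the only earlier one we know of, takes place in Lie sphere geometry. The Legendre lift of $f$ is shown to be irreducible by a criterion of Pinkall \cite{P1}. It is then identified up to Lie equivalence through the classification of irreducible proper Dupin hypersurfaces with three principal curvatures, due to Pinkall \cite{P2} and Cecil--Jensen \cite{CJ}, together with Cartan's classification \cite{Ca}. Finally, the Cecil--Chern decomposition of Lie sphere transformations \cite{CC} and Di Scala's theorem \cite{DS} turn Lie equivalence into conformal equivalence.

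We use none of these results. We work on $M$ instead of its unit normal bundle, so that we can exploit the linear dependence of $A_\xi$ on $\xi$. The argument is the same in all dimensions and has four steps.
\begin{enumerate}
\item The normalized traceless shape operators satisfy $B_\xi^2=q(\xi)I$, where $q$ is a positive definite quadratic form.
\item The Dupin condition and the Codazzi equation give an identity between cubic polynomials in $\xi$. Since $q$ has no real linear factor, it forces $B$ to be parallel for the M\"obius metric.
\item Computing one sectional curvature in two ways shows that $B:E_+\times E_-\to\xi^\perp$ is the product of a normed algebra. Hurwitz's theorem then determines $B$.
\item The geodesics of the lift of $f$ to the light cone satisfy $\gamma'''=-4\gamma'$, so $f(M)$ is determined by data at one point.
\end{enumerate}

The spherical cases of Di Scala's theorem and of \cite[Theorem 2]{DF} come out as a by-product.

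\begin{corollary}\label{cor}
Let $f$ be as in Theorem \ref{main}. If its traceless second fundamental form has constant length, then $\phi$ can be chosen to be an isometry. This applies in particular if $f$ is 2-CPC or 2-unipotent.
\end{corollary}

\begin{remark}
Several ingredients are borrowed. The equality of multiplicities behind step (1) is \cite[Lemma 2]{DF}, and we include its short proof. The light cone formalism is that of Wang \cite{W}, up to a constant factor. Normed algebras already appear in \cite{Ca}, and Clifford systems were used by Console and Olmos \cite{CO} in their proof of Cartan's theorem; step (3) belongs to this tradition. Step (4) follows the familiar method of recovering a parallel submanifold from its geodesics; see Str\"ubing \cite{St} and, for planar geodesics, Sakamoto \cite{Sa}. The main new point is step (2). After it, one could also appeal to work on parallel submanifolds \cite{Fe} and their M\"obius analogues \cite{HZ,LWZ}, but steps (3) and (4) make this unnecessary.
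\end{remark}

\section{Preliminaries}

This section has three parts. They treat the algebra of the shape operators, the structure equations in the light cone, and the standard embeddings. Throughout, $p\geq2$.

\subsection{2-umbilical submanifolds}
Put $h(\xi)=\frac1n\tr A_\xi$ and $A^0_\xi=A_\xi-h(\xi)I$.

\begin{lemma}\label{mult}
If $f$ is 2-umbilical, then $n=2m$ is even, $\dim E_\pm(\xi)=m$, and $(A_\xi^0)^2$ is a positive multiple of $I$ for every unit normal vector $\xi$.
\end{lemma}

\begin{proof}
Fix a point of $M$. The $n$ eigenvalues of $A_\xi$, listed in increasing order, depend continuously on $\xi$. For unit $\xi$ there is exactly one gap between consecutive eigenvalues, so its position is locally constant. The unit normal sphere is connected, hence $\dim E_-(\xi)$ is independent of $\xi$. As $E_-(-\xi)=E_+(\xi)$, the two multiplicities agree. The eigenvalues of $A^0_\xi$ are therefore $\pm\frac12(\kappa_+-\kappa_-)$.
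\end{proof}

For 2-umbilical $f$, define a smooth function $\rho>0$, operators $B_\xi$ and a quadratic form $q$ on $N_fM$ by
\[
\rho^2=\frac1{np}\sum_{a=1}^p\tr\big((A^0_{\xi_a})^2\big),\qquad
B_\xi=\rho^{-1}A^0_\xi,\qquad q(\xi)=\frac1n\tr (B_\xi^2),
\]
where $\xi_1,\dots,\xi_p$ is any orthonormal normal basis. By Lemma \ref{mult}, $q$ is positive definite and
\begin{equation}\label{cliff}
B_\xi^2=q(\xi)I,\qquad \tr q=\sum_a q(\xi_a)=p.
\end{equation}
On $E_\pm(\xi)$ the operator $B_\xi$ acts as $\pm\sqrt{q(\xi)}$.

\subsection{M\"obius geometry and Dupin submanifolds}
Let $\Lo=\R\oplus\R^{n+p+1}$ carry the Lorentzian product $\la(s,y),(t,z)\ra=-st+y\cdot z$, and identify $y\in\Sp^{n+p}$ with the future null ray through $(1,y)$. It is classical that the conformal transformations $\phi$ of $\Sp^{n+p}$ are exactly the maps induced on these rays by the linear isometries $\Phi$ of $\Lo$ that preserve the future cone.

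For a normal field $\xi$ and a function $\kappa$ along a curve with velocity $X$, the Weingarten formula gives
\begin{equation}\label{wein}
\big((0,\xi)+\kappa(1,f)\big)'=\big(0,f_*(\kappa X-A_\xi X)+\nabla^\perp_X\xi\big)+\kappa'(1,f).
\end{equation}
In terms of the \emph{curvature spheres} $K_\pm(\xi)=(0,\xi)+\kappa_\pm(\xi)(1,f)$, condition \eqref{dupin} is thus equivalent to
\begin{equation}\label{dupinK}
\frac{d}{dt}\Big|_{t=0}K_\pm(\xi(t))=0
\end{equation}
for the same fields $\xi(t)$. This yields the following well-known fact, which we need only for the converse in Theorem \ref{main}.

\begin{lemma}\label{inv}
If $f$ is 2-Dupin and $\phi$ is conformal, then $\tilde f=\phi\circ f$ is 2-Dupin.
\end{lemma}

\begin{proof}
We have $\Phi(1,f)=r(1,\tilde f)$ with $r>0$. For normal $\xi$, the vector $\Phi(0,\xi)$ is orthogonal to $(1,\tilde f)$ and to its first derivatives. Hence
\[
\Phi(0,\xi)=(0,\tilde\xi)+s(\xi)(1,\tilde f),
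\]
where $\xi\mapsto\tilde\xi$ is an isometry of the normal bundles. Differentiate this equation by \eqref{wein} and compare the two sides modulo $(1,\tilde f)$. The normal parts show that $\xi\mapsto\tilde\xi$ preserves the connections, and the tangent parts give $\tilde A_{\tilde\xi}=rA_\xi+s(\xi)I$. So $\tilde f$ is 2-umbilical with the same eigenspaces, and $\tilde K_\pm(\tilde\xi)=\Phi K_\pm(\xi)$. Therefore \eqref{dupinK} is preserved.
\end{proof}

The \emph{M\"obius lift} of a 2-umbilical immersion $f$ is
\[
F=\rho\,(1,f):M\to\Lo.
\]
It induces on $M$ the \emph{M\"obius metric}, which is $\rho^2$ times the original one. Except in Subsection \ref{models}, lengths, geodesics, the connection $\nabla$ and the curvature $R$ of $M$ will refer to this metric. We identify a tangent vector $X$ with $F_*X$, and a normal vector $\xi$ with $(0,\xi)+h(\xi)(1,f)$. The latter identification maps $N_fM$ isometrically onto a bundle $W$ orthogonal to $F$ and $TM$, and gives
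\begin{equation}\label{K}
K_\pm(\xi)=\xi\pm\sqrt{q(\xi)}\,F.
\end{equation}
The orthogonal complement of $TM\oplus W$ is a Lorentzian plane containing $F$. Let $N$ be the null vector in this plane with $\la F,N\ra=1$.

Define $B:TM\times TM\to W$ by $\la B(X,Y),\xi\ra=\la B_\xi X,Y\ra$, and let $D$ denote differentiation in $\Lo$. Since $D_XN$ is orthogonal to $F$ and $N$, the equation
\begin{equation}\label{dN}
D_XN=LX-\sum_aC_{\xi_a}(X)\,\xi_a
\end{equation}
defines an endomorphism $L$ of $TM$, the \emph{Blaschke tensor}, and a form $C_\xi(X)$ bilinear in $\xi$ and $X$, the \emph{M\"obius form}. The remaining structure equations are
\begin{align}
D_X\xi&=-B_\xi X+\nabla_X^\perp\xi+C_\xi(X)F,\label{dxi}\\
D_XY&=\nabla_XY+B(X,Y)-\la LX,Y\ra F-\la X,Y\ra N.\label{dY}
\end{align}
Indeed, \eqref{dxi} holds modulo $F$ by \eqref{wein} with $\kappa=h(\xi)$, and the coefficient of $F$ is found by differentiating $\la\xi,N\ra=0$. Equation \eqref{dY} follows by differentiating $\la Y,\xi\ra=\la Y,N\ra=\la Y,F\ra=0$. It shows that $L$ is symmetric.

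Write $(\nabla_XB)_\xi=\nabla_X(B_\xi)-B_{\nabla^\perp_X\xi}$. For commuting fields $X,Y$, the $TM$- and $W$-components of $D_XD_Y\xi=D_YD_X\xi$ are the Codazzi and Ricci equations
\begin{gather}
(\nabla_XB)_\xi Y+C_\xi(X)Y=(\nabla_YB)_\xi X+C_\xi(Y)X,\label{codazzi}\\
R^\perp(X,Y)\xi=B(X,B_\xi Y)-B(B_\xi X,Y).\label{ricci}
\end{gather}
If $C$ vanishes identically, the $F$-component reads $\la LX,B_\xi Y\ra=\la LY,B_\xi X\ra$. Thus
\begin{equation}\label{comm}
C\equiv0\quad\Longrightarrow\quad LB_\xi=B_\xi L.
\end{equation}
Finally, by \eqref{dY}, the Gauss equation of $F$ for orthonormal $X,Y$ is
\begin{equation}\label{gauss}
\begin{split}
\la R(X,Y)Y,X\ra={}&\la B(X,X),B(Y,Y)\ra-|B(X,Y)|^2\\
&+\la LX,X\ra+\la LY,Y\ra.
\end{split}
\end{equation}

\subsection{Normed algebras and the standard embeddings}\label{models}
The only classification result we use is the following; see \cite[Chapter 6]{Ha} for a proof.

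\begin{theorem}[Hurwitz \cite{Hu}]\label{hurwitz}
A finite-dimensional real algebra with unit $1\neq0$, not necessarily associative, with a Euclidean norm satisfying $|uv|=|u||v|$, is isometrically isomorphic to $\R$, $\mathbb{C}$, $\mathbb{H}$ or $\mathbb{O}$.
\end{theorem}

Let $\F$ be one of these algebras and let $m=\dim_\R\F$. Let $\beta:\F^2\times\F^2\to\R\oplus\F$ be the symmetric real bilinear map whose quadratic map is the Hopf map
\begin{equation}\label{hopf}
\beta(X,X)=\big(|u|^2-|v|^2,\,2u\bar v\big),\qquad X=(u,v).
\end{equation}
Note that $|\beta(X,X)|=|X|^2$. For $\xi=(s,z)\in\R\oplus\F$, the symmetric operator representing $\la\beta(\cdot,\cdot),\xi\ra$ is
\[
\beta_\xi(u,v)=(su+zv,\ \bar zu-sv).
\]
It is traceless, and $\beta_\xi^2=|\xi|^2I$ because $z(\bar zu)=|z|^2u$ for all $z,u\in\F$.

We recall the usual model of $\FP$; see \cite{Ta} and \cite[Chapter 14]{Ha}. Give the Hermitian $3\times3$ matrices over $\F$ the inner product $\frac12\operatorname{Re}\tr(\Pi\Pi')$. Then $\FP=\{\Pi:\Pi^2=\Pi,\ \tr\Pi=1\}$ is a compact connected submanifold of dimension $2m$, on which a group of linear isometries fixing $I$ acts transitively. It has the affine chart
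\[
\Pi(X)=\frac1{1+|X|^2}\begin{pmatrix}1&X^*\\X&XX^*\end{pmatrix},\qquad X\in\F^2.
\]
The \emph{standard embedding} $\psi_\F(\Pi)=\sqrt3\,(\Pi-\frac13I)$ takes values in the unit sphere $\Sp^{3m+1}$ of the traceless Hermitian matrices.

\begin{lemma}\label{model}
The principal curvatures of $\psi_\F$ are $\pm1/\sqrt3$ for every unit normal vector. In particular, $\psi_\F$ is 2-Dupin.
\end{lemma}

\begin{proof}
By homogeneity it suffices to work at $\Pi(0)$. The first two derivatives of $\psi_\F(\Pi(tX))$ at $t=0$ are
\[
\sqrt3\begin{pmatrix}0&X^*\\X&0\end{pmatrix}
\quad\text{and}\quad
\sqrt3\begin{pmatrix}0&0\\0&2XX^*-|X|^2I\end{pmatrix}-3|X|^2\psi_\F(\Pi(0)).
\]
So the induced metric is $3|X|^2$, and the normal space consists of the lower right blocks $\left(\begin{smallmatrix}s&z\\ \bar z&-s\end{smallmatrix}\right)$. Identify such a block isometrically with $(s,z)\in\R\oplus\F$. The second fundamental form is then $\sqrt3\,\beta$, and $A_\xi=\beta_\xi/\sqrt3$.
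\end{proof}

\section{Proofs}

In the next three lemmas, $f:M^{2m}\to\Sp^{2m+p}$ is 2-Dupin and $p\geq2$. The first is the heart of the proof.

\begin{lemma}\label{parallel}
We have $C=0$ and $\nabla B=0$.
\end{lemma}

\begin{proof}
Let $\xi\in W$ be a unit vector and let $X\in E_\pm(\xi)$. Extend $\xi$ in parallel along a curve tangent to $X$, and differentiate \eqref{K} using \eqref{dxi}. The tangent terms cancel, and \eqref{dupinK} becomes
\[
C_\xi(X)\pm\frac{(\nabla_Xq)(\xi)}{2\sqrt{q(\xi)}}=0,
\]
that is,
\begin{equation}\label{dq}
(\nabla_Xq)(\xi)=-2C_\xi(B_\xi X).
\end{equation}
Both sides are linear in $X$ and quadratic in $\xi$, so \eqref{dq} holds for all $X$ and $\xi$.

Now take any $X$ and $\xi$ at a point, and abbreviate $S_Z=(\nabla_ZB)_\xi$, $c=C_\xi$ and $Y=B_\xi X$. Thus $B_\xi Y=q(\xi)X$ and $|Y|^2=q(\xi)|X|^2$. Differentiating $B_\xi^2=q(\xi)I$ and using \eqref{dq}, we find that the symmetric operators $S_Z$ satisfy
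\begin{equation}\label{anti}
S_ZB_\xi+B_\xi S_Z=-2c(B_\xi Z)I.
\end{equation}
We obtain three scalar equations:
\begin{align*}
\la S_XY,Y\ra+q(\xi)\la S_XX,X\ra&=-2c(Y)\la X,Y\ra,\\
\la S_YX,Y\ra&=-q(\xi)c(X)|X|^2,\\
\la S_XY,Y\ra-\la S_YX,Y\ra&=c(Y)\la X,Y\ra-q(\xi)c(X)|X|^2.
\end{align*}
The first is \eqref{anti} with $Z=X$, evaluated on the pair $(X,Y)$. The second is \eqref{anti} with $Z=Y$, evaluated on $(X,X)$. The third is the inner product of \eqref{codazzi} with $Y$. Subtract the last two from the first. Since $-2c(Y)=(\nabla_Xq)(\xi)$ and $\la X,Y\ra=\la B(X,X),\xi\ra$, the result is
\begin{equation}\label{key}
q(\xi)\,\ell_X(\xi)=\tfrac32\,(\nabla_Xq)(\xi)\,\la B(X,X),\xi\ra,
\end{equation}
where
\[
\ell_X(\xi)=\la(\nabla_XB)(X,X),\xi\ra-2|X|^2C_\xi(X).
\]

Fix $X$ with $B(X,X)\neq0$ and let $\xi$ vary. As $q$ is positive definite, \eqref{key} shows that the linear form $\ell_X$ vanishes on the hyperplane $B(X,X)^\perp$. Hence $\ell_X=\tau\la B(X,X),\cdot\,\ra$ for some $\tau\in\R$. Cancelling the common linear factor in \eqref{key} gives $\tau q=\frac32\nabla_Xq$. But $\tr q=p$ is constant, so taking traces gives $\tau=0$. Thus
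\[
\ell_X=0\quad\text{and}\quad\nabla_Xq=0.
\]
These equations extend by continuity to all $X$, because the nonzero quadratic map $X\mapsto B(X,X)$ is nonzero on a dense set.

Since $B_\xi$ is invertible for $\xi\neq0$, equation \eqref{dq} now gives $C=0$. Then $(\nabla_XB)(Y,Z)$ is symmetric in $X,Y,Z$ by \eqref{codazzi}, and it vanishes for $X=Y=Z$ because $\ell_X=0$. Hence $\nabla B=0$.
\end{proof}

Next we determine the two remaining tensors, $L$ and $B$.

\begin{lemma}\label{algebra}
We have $L=\frac32I$, $q(\xi)=|\xi|^2$ and $p-1=m=\dim_\R\F$ for one of the algebras $\F=\R,\mathbb{C},\mathbb{H},\mathbb{O}$. At each $x\in M$ there are linear isometries $T_xM\cong\F^2$ and $W_x\cong\R\oplus\F$ under which $B=\beta$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis $\xi_1,\dots,\xi_p$ of $W_x$ that diagonalizes $q$, and put $\lambda_a=\sqrt{q(\xi_a)}$ and $P_a=B_{\xi_a}/\lambda_a$. By \eqref{cliff} and polarization, the $P_a$ are symmetric involutions that anticommute in pairs. For every unit vector $X$, the vectors $P_1X,\dots,P_pX$ are therefore orthonormal, and so
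\begin{equation}\label{BP}
B(X,P_bX)=\sum_a\lambda_a\la P_aX,P_bX\ra\,\xi_a=\lambda_b\xi_b.
\end{equation}

Fix $a$ and take unit vectors $X\in E_+(\xi_a)$ and $Y\in E_-(\xi_a)$. Equations \eqref{BP} and \eqref{ricci} give
\[
B(X,X)=-B(Y,Y)=\lambda_a\xi_a,\qquad R^\perp(X,Y)\xi_a=-2\lambda_aB(X,Y).
\]
Since $B$ is parallel,
\[
R^\perp(X,Y)B(X,Y)=B(R(X,Y)X,Y)+B(X,R(X,Y)Y).
\]
The inner product of this equation with $\xi_a$ is
\[
2\lambda_a|B(X,Y)|^2=2\lambda_a\la R(X,Y)Y,X\ra.
\]
Comparing with the Gauss equation \eqref{gauss}, we get
\begin{equation}\label{cartan}
\la LX,X\ra+\la LY,Y\ra=\lambda_a^2+2|B(X,Y)|^2.
\end{equation}

As $p\geq2$, we can take an index $b\neq a$. The isometry $P_b$ maps $E_+(\xi_a)$ onto $E_-(\xi_a)$, and it commutes with $L$ by \eqref{comm}. Setting $Y=P_bX$ in \eqref{cartan} and using \eqref{BP}, we obtain
\[
2\la LX,X\ra=2\la LY,Y\ra=\lambda_a^2+2\lambda_b^2.
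\]
The symmetric operator $L$ preserves $E_\pm(\xi_a)$, again by \eqref{comm}. It follows that
\[
2L=(\lambda_a^2+2\lambda_b^2)I\qquad\text{for all }a\neq b.
\]
Interchanging $a$ and $b$ gives $\lambda_a=\lambda_b$. As $\tr q=p$, every $\lambda_a$ equals $1$. Hence $q(\xi)=|\xi|^2$ and $L=\frac32I$.

Write $E_\pm=E_\pm(\xi_1)$ and $U=\xi_1^\perp\subset W_x$. Then $B$ maps $E_+\times E_-$ into $U$, and \eqref{cartan} now says that
\[
|B(X,Y)|=|X||Y|\qquad\text{for all }X\in E_+,\ Y\in E_-.
\]
Choose unit vectors $X_0\in E_+$ and $Y_0\in E_-$. The isometric map $B(X_0,\cdot):E_-\to U$ is onto by \eqref{BP}. So $p-1=m$, and $B(\cdot,Y_0):E_+\to U$ is also a bijective isometry. Identify $E_-$ and $E_+$ with $U$ by these two maps. Then $B:E_+\times E_-\to U$ becomes a product on $U$ with multiplicative norm and with unit $B(X_0,Y_0)$. By Theorem \ref{hurwitz}, this algebra is one of the four algebras $\F$.

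After composing the identification $E_-\cong\F$ with conjugation, $B:E_+\times E_-\to U$ is the map $(u,v)\mapsto u\bar v$. Together with $B(X,X)=\pm|X|^2\xi_1$ for $X\in E_\pm$, this is \eqref{hopf}.
\end{proof}

By \eqref{dY} and Lemma \ref{algebra}, the second fundamental form of $F:M\to\Lo$ is
\begin{equation}\label{sigma}
\sigma(X,Y)=B(X,Y)-\la X,Y\ra\big(N+\tfrac32F\big).
\end{equation}

\begin{lemma}\label{geod}
If $\gamma$ is the image under $F$ of a unit speed geodesic, then $\gamma'''=-4\gamma'$.
\end{lemma}

\begin{proof}
Put $\eta=B(\gamma',\gamma')$, so that $\gamma''=\eta-N-\frac32F$. The field $\eta$ is $\nabla^\perp$-parallel by Lemma \ref{parallel} and has length one by Lemma \ref{algebra}. Hence $B_\eta$ is an isometry with $\la B_\eta\gamma',\gamma'\ra=|\eta|^2=1$, which forces $B_\eta\gamma'=\gamma'$. Since $C=0$, equations \eqref{dxi} and \eqref{dN} give $\eta'=-\gamma'$ and $N'=\frac32\gamma'$. Thus $\gamma'''=-\gamma'-\frac32\gamma'-\frac32\gamma'$.
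\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
The converse follows from Lemmas \ref{inv} and \ref{model}. For the direct statement, Lemmas \ref{mult} and \ref{algebra} give $n=2m$ and $p=m+1$ with $m=\dim_\R\F$.

Let $F_0=\frac1{\sqrt3}(1,\psi_\F)$ be the M\"obius lift of $\psi_\F$. Its image $\Sigma$ is a compact embedded $n$-dimensional submanifold of $\Lo$. Since $\psi_\F$ is 2-Dupin, Lemmas \ref{algebra} and \ref{geod} apply to $F_0$ as well as to $F$. The algebra is the same for both, as it is determined by $m$.

Fix $x_0\in M$ and $y_0\in\FP$, and recall the orthogonal decomposition
\[
\Lo=T_{x_0}M\oplus W_{x_0}\oplus\operatorname{span}\{F(x_0),N(x_0)\}.
\]
By Lemma \ref{algebra}, there is a linear isometry $\Phi$ of $\Lo$ carrying $F$, $N$, $TM$, $W$ and $B$ at $x_0$ to the corresponding objects of $F_0$ at $y_0$. It sends the future null vector $F(x_0)$ to a future null vector, so it induces a conformal transformation $\phi$ of the sphere.

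Put $G=\Phi\circ F$. Let $\Omega$ be the set of points $x\in M$ such that $G(x)\in\Sigma$ and the tangent space and second fundamental form of $G$ at $x$ equal those of $\Sigma$ at $G(x)$. By \eqref{sigma}, $x_0\in\Omega$. The set $\Omega$ is closed, by continuity and the compactness of $\Sigma$.

To see that $\Omega$ is open, let $x\in\Omega$. Compare the image under $G$ of a unit speed geodesic issuing from $x$ with the geodesic of $\Sigma$ that has the same initial point and velocity. Their initial accelerations agree because $x\in\Omega$, and both solve $\gamma'''=-4\gamma'$ by Lemma \ref{geod}. So they coincide, and $G$ maps a normal neighborhood of $x$ into $\Sigma$. As $\dim M=\dim\Sigma$, the immersion $G$ is a local diffeomorphism from this neighborhood to $\Sigma$. The neighborhood therefore lies in $\Omega$.

Since $M$ is connected, $\Omega=M$, and $G(M)$ is an open subset of $\Sigma$. Passing to null rays, we conclude that $\phi(f(M))$ is an open subset of $\psi_\F(\FP)$.
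\end{proof}

\subsection{Proof of Corollary \ref{cor}}

\begin{proof}
The hypothesis says that $\rho$, the first coordinate of $F$, is constant. The form $B$ is traceless and its values span $W$. So, by \eqref{sigma}, the first and second derivatives of $F$ at $x_0$ span the hyperplane $T_{x_0}M\oplus W_{x_0}\oplus\R(N+\frac32F)$. As $\rho$ is constant, this hyperplane is $\{0\}\oplus\R^{n+p+1}$. The same holds for $F_0$. Hence the map $\Phi$ constructed above preserves this hyperplane and fixes $(1,0)$, which means that $\phi$ is an isometry.

A 2-unipotent immersion is 2-CPC. If $f$ is 2-CPC, parallel transport of an orthonormal normal basis along curves shows that $\rho$ is constant.
\end{proof}

\end{document}
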